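\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tU}{\widetilde{\mathcal{U}}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\loc}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\adele}{\mathbb{A}}
\newcommand{\finadele}{\mathbb{A}^{\mathrm{fin}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
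\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sh}{\mathbf{s}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Lef}{\mathrm{Lef}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Equivariant Torsion and Base Change at Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a quaternion algebra over an imaginary quadratic field $F$, and let $E/F$ be cyclic with Galois group $\langle\sigma\rangle$. We study compact locally symmetric spaces for $D_E^\times/E^\times$ whose level is an arbitrary product of Galois-stable local subgroups. When $[E:F]$ is odd, with any ramification, we prove a limit formula with a power saving for the $\sigma$-equivariant analytic torsion, in terms of the fixed locus of $\sigma$. Under a condition at the places dividing $[E:F]$ we prove an exact formula. We deduce that the logarithm of the order of the torsion cohomology is at least a constant times the volume of the fixed locus, once the components of that locus are large on average. No hypothesis on mod $p$ cohomology is needed. In even degree we prove the same bound for the classical congruence levels.
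\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Bergeron and Venkatesh \cite{BV} showed that torsion cohomology with strongly acyclic coefficients grows exponentially with the volume on compact arithmetic hyperbolic $3$-manifolds. Their argument gives no lower bound in fundamental rank greater than one. On the other hand, the conjectures of Calegari and Venkatesh \cite{CV} predict that this torsion survives base change, which raises the fundamental rank.

Lipnowski \cite{Lip2} tested this prediction for a cyclic extension $E/F$ of odd prime degree $p$. He compared the equivariant analytic torsion of a space $\M$ attached to $E$ with the analytic torsion of $3$-manifolds attached to $F$, and deduced that
\begin{equation}\label{old}
\limsup \frac{\log|H^*(\M,\loc)|}{\vol(\M)^{1/p}}>0
\end{equation}
along suitable sequences of levels. He makes four assumptions. The extension is tamely ramified. The level is parahoric at the non-split places and a $p$-th power at the split ones. The injectivity radius tends to infinity. Finally, the mod $p$ cohomology of the $3$-manifolds grows sublinearly in their volume, which is an open problem in general. Bergeron and Lipnowski \cite{BL} later treated more general groups and did without the last assumption. Their main theorem concerns $\sigma$ of prime order $p$, principal congruence subgroups of prime level, and local systems which are trivial modulo $p$.

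We remove the assumptions on ramification, on the local components of the level and on mod $p$ cohomology, weaken the one on the injectivity radius, allow every odd degree, and replace $\limsup$ by $\liminf$. The idea is to compare $\M$ with the whole fixed locus of the Galois group.

\subsection{Setup for the main results}

\subsubsection{The locally symmetric space}
Let $D$ be a quaternion algebra over an imaginary quadratic field $F$, and $\G$ the adjoint group of $D^\times$. Let $E/F$ be cyclic of degree $n>1$, with group $\Sigma=\langle\sigma\rangle$. We assume that $D_E$ is a division algebra. For odd $n$ this only says that $D$ is one.

A \emph{level} is a $\Sigma$-stable compact open subgroup $\U=\prod_v\U_v$ of $\G(\finadele_E)$, where $v$ runs over the finite places of $F$ and $\U_v\subset \G(E\otimes F_v)$. It is \emph{neat} if all the groups $\G(E)\cap g\U g^{-1}$ are torsion free. We fix a level $\U_0$ and let $\U\subset\U_0$ be a varying neat level. Put
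\[
\M=\G(E)\backslash\big((\mathbb H^3)^n\times\G(\finadele_E)/\U\big).
\]
This is a closed manifold of fundamental rank $n$. The fixed locus $\M^\sigma$ is a closed hyperbolic $3$-manifold, in general disconnected. We write
\[
V=\vol(\M^\sigma),\qquad \beta=|\pi_0(\M^\sigma)|.
\]

\subsubsection{The local system}
Fix distinct integers $a,b\ge0$, and let $\rho_{a,b}=\mathrm{Sym}^{2a}\otimes\overline{\mathrm{Sym}^{2b}}$, a representation of $\PGL_2(\C)$. Let $N\subset\C$ be a Galois number field which contains $E$ and the $n$-th roots of unity and splits $D$. Then $\rho_{a,b}$ gives a representation of $\G(E)$ over $N$, and a $\U_0$-stable $O_N$-lattice in it gives a local system $L$ on $\M$. Let
\[
\loc=L\otimes\sigma^*L\otimes\dots\otimes(\sigma^{n-1})^*L,
\]
with $\sigma$ acting by cyclic permutation. This is a matching local system in the sense of \cite{Lip2}. For each embedding $\iota:N\to\C$, the flat bundle $\loc_\iota$ comes from $\rho_{a,b}^{\boxtimes n}$ or $\rho_{b,a}^{\boxtimes n}$. These representations are strongly acyclic, as is $\rho_{a,b}$: the Hodge Laplacians have a spectral gap independent of the level \cite[Lemma 4.1]{BV}. In particular $H^*(\M,\loc)$ is finite.

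\subsubsection{Analytic torsion and Lefschetz numbers}
The equivariant analytic torsion is defined by
\[
\log\tau_\sigma(\M,\loc_\iota)=\frac12\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\sum_j(-1)^jj\,\mathrm{Tr}(\sigma e^{-t\Delta_j})\,dt,
\]
and $\tau=\tau_1$. With $m_+=a+b+1$ and $m_-=|a-b|$, the $L^2$-torsion of $\rho_{a,b}$ per unit volume is \cite[\S5]{BV}
\[
t_{a,b}=-\frac1{6\pi}\big(m_+^3-m_-^3+3m_+m_-(m_+-m_-)\big)<0.
\]
Let $P_d$ be the $d$-th cyclotomic polynomial, and let a superscript $P_d(\sigma)$ denote the kernel of $P_d(\sigma)$. The \emph{torsion Lefschetz number} is
\[
\Lef(\M,\loc)=\sum_i(-1)^i\sum_{d\mid n}\frac{\mu(d)}{\varphi(d)}\log\big|H^i(\M,\loc)[1/n]^{P_d(\sigma)}\big|.
\]
For $n=p$ it is the prime-to-$p$ part of the quantity studied in \cite{Lip2}.

\subsection{Statement of main results}

The first theorem has a hypothesis at the places dividing $n$, called descent type (Definition \ref{descent}). All the levels of \cite{Lip2} satisfy it. Nothing is assumed at the other places.

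\begin{main}[Comparison with the fixed locus]\label{A}
Let $n$ be odd, and let $\U_v$ be of descent type for $v\mid n$. There is a flat line bundle $\chi$ on $\M^\sigma$, with holonomy in the $n$-th roots of unity, such that
\[
\tau_\sigma(\M,\loc_\iota)=\tau(\M^\sigma,L_\iota\otimes\chi)^n
\]
for every $\iota$, and
\[
\Lef(\M,\loc)=n\sum_i(-1)^i\log\big|H^i(\M^\sigma,L\otimes\chi)[1/n]\big|.
\]
\end{main}

The next two theorems have no local hypothesis at all. Constants are independent of $\U$.

\begin{main}[Limit formula]\label{B}
Let $n$ be odd. There is $\eta>0$ such that, for every neat level $\U\subset\U_0$,
\[
\log\tau_\sigma(\M,\loc_\iota)=n\,t_{a,b}V+O(V^{1-\eta}\beta^\eta).
\]
\end{main}

\begin{main}[Growth of torsion]\label{C}
Let $n$ be odd. There are $c,w>0$ such that
\[
\log|H^*(\M,\loc)|\ge c\,\vol(\M^\sigma)
\]
for every neat level $\U\subset\U_0$ with $V/\beta\ge w$. Moreover, for every neat level $\U\subset\U_0$,
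\[
\Lef(\M,\loc)=n[N:\Q]\,|t_{a,b}|\,V+O\big(V^{1-\eta}\beta^\eta+\log|H^*(\M,\loc)[n^\infty]|\big).
\]
If $n$ is prime, $\loc$ may be replaced by the local system of any $\U_0\rtimes\Sigma$-stable lattice in the same representation.
\end{main}

If the injectivity radius of $\M$ tends to infinity, then so does the mean volume $V/\beta$ of a component of $\M^\sigma$. For the levels of \cite{Lip2} one has $V\gg[\U_0^\sigma:\U^\sigma]\gg\vol(\M)^{1/p}$. So Theorem \ref{C} contains \eqref{old}. For general levels $V$ is not comparable with $\vol(\M)^{1/n}$; see Example \ref{volumes}.

\begin{main}[Classical levels in any degree]\label{D}
Let $n>1$ be arbitrary and $\U_0$ neat. Let $\n$ be an ideal of $O_F$ prime to a certain fixed finite set of places, and let $\U\subset\U_0$ be the subgroup of type $\Gamma_0(\n)$, $\Gamma_1(\n)$ or $\Gamma(\n)$. Then
\[
\log\tau_\sigma(\M,\loc_\iota)=n\,t_{a,b}V\big(1+O_\epsilon(\N\n^{-1/2+\epsilon})\big),
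\]
and $\log|H^*(\M,\loc)|\gg V\gg\vol(\M)^{1/n}$ once $\N\n$ is large.
\end{main}

\begin{rem}
One would like Theorems \ref{B} and \ref{C} for all degrees and all Galois-stable compact open subgroups. We do not treat subgroups which are not products over the places of $F$, and in even degree we prove only Theorem \ref{D}. The local identity behind Theorem \ref{A} is false for $n=2$; see Remark \ref{even}.
\end{rem}

\subsection{Main tools}

The overall strategy is that of \cite{Lip2}: a twisted trace formula, followed by the equivariant Cheeger--M\"uller theorem of Bismut and Zhang \cite{BZ}, in the form worked out in \cite{Lip1}. We add three things.

\begin{itemize}
\item[(a)] A matching theorem for an arbitrary $\U_v$ when $v\nmid n$. It rests on Sylow's theorem and Dickson's list of the finite subgroups of $\PGL_2$. The closest earlier results concern special subgroups of more general groups: see Kottwitz \cite{K} for unramified extensions, and Yamauchi \cite{Y} for principal congruence subgroups and ramified extensions.

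\item[(b)] Uniform estimates when $v\mid n$, where we have no exact matching. We sum them over conjugacy classes using Roth's theorem and the fixed point bound of \cite{7s}.

\item[(c)] A Smith inequality with coefficients in $\loc$. It shows that the mod $p$ cohomology which obstructs the argument of \cite{Lip2} is bounded by the torsion of $\M$ itself. For Smith theory on arithmetic manifolds see \cite{TV}. We handle the coefficients by Steenrod's device of embedding a space diagonally in its $p$-th power.
\end{itemize}

\subsection{Outline}
\begin{itemize}
\item \S\ref{sec:trace} describes $\M^\sigma$ and expands $\tau_\sigma$ by the trace formula.
\item \S\ref{sec:match} proves (a) and the first identity of Theorem \ref{A}.
\item \S\ref{sec:wild} proves the local estimates in (b).
\item \S\ref{sec:limit} proves the limit formulas of Theorems \ref{B} and \ref{D}.
\item \S\ref{sec:coh} proves (c) and all the statements about cohomology.
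\end{itemize}

\subsection{Notation used throughout}
\begin{itemize}
\item For an $F$-algebra $k$ we put $E_k=E\otimes_Fk$, and $E_v=E_{F_v}$. We put $\tU_v=\U_v\rtimes\Sigma$. A superscript denotes a centralizer or a set of fixed points. $\Nm$ is the norm of a $\Sigma$-module and $\N$ is the absolute norm.
\item For $g\in\G$ we put $\kappa(g)=\mathrm{trd}(g)^2/\mathrm{nrd}(g)$. If $1,\alpha,\alpha^{-1}$ are the eigenvalues of $\mathrm{Ad}(g)$, then $\kappa=2+\alpha+\alpha^{-1}$. We call $g$ \emph{regular} if $\kappa(\kappa-4)=(\alpha-\alpha^{-1})^2$ is invertible.
\item For a compact open subgroup $U$ we put $e_U=\mathbf 1_U/\vol(U)$. For $U\subset\G(\finadele_F)$ we put $M_U=\G(F)\backslash(\mathbb H^3\times\G(\finadele_F)/U)$.
\item Haar measure on a torus over $F_v$ gives volume $1$ to its maximal compact subgroup. The absolute values $|\cdot|_v$ are normalized, and $|\cdot|$ on $\C$ is the usual one.
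\item Implied constants may depend on $D,E,\U_0,L$ and on $\epsilon$ where it appears, but never on $\U$. The same holds for the small constant $\eta>0$ and the large constant $C$, which may change from line to line.
\end{itemize}

\section{The fixed locus and the twisted trace formula}\label{sec:trace}

This section adapts standard material from \cite{Lan} and \cite{Ro} to our setting.

\subsection{Norms}
Let $k$ be $F$ or a completion of $F$. The coset $\G(E_k)\sigma$ is the set of $\sigma$-semilinear automorphisms of $D\otimes E_k$. Suppose that a regular $\gamma\in\G(E_k)$ commutes with some $y\in\G(E_k)\sigma$. Then $\kappa(\gamma)\in k$, and the lift of $\gamma$ of trace one generates a quadratic \'etale $k$-algebra $K$ fixed by $y$. Let $T$ be the $k$-torus $K^\times/k^\times$. The centralizer of $\gamma$ in $\G(E_k)$ is $T(E_k)$, and $y$ acts on it as $\sigma$. If $\gamma=y^n$, the centralizer of $y$ is $T(k)$. By the Skolem--Noether theorem, regular elements with the same $\kappa$ are conjugate.

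\begin{lem}\label{norms}
Let $n$ be odd and $y\in\G(E_k)\sigma$.
\begin{enumerate}
\item If $y^n=1$, then $y$ is $\G(E_k)$-conjugate to $\sigma$.
\item If $y^n$ is regular, it is conjugate to an element of $\G(k)$, and $\kappa(y^n)$ determines the $\G(E_k)$-conjugacy class of $y$.
\item A regular $\gamma\in\G(F)$ is the $n$-th power of an element of $\G(E)\sigma$ if and only if this holds at every finite place.
\end{enumerate}
\end{lem}

\begin{proof}
Restriction along an extension of odd degree is injective on the $2$-torsion of the Brauer group. In (1), the fixed algebra of $y$ is therefore isomorphic to $D_k$, which gives the conjugacy. In (2), $K\otimes E_k$ splits $D$, hence so does $K$, and $K$ embeds in $D_k$.

Now let $\gamma\in T(k)\subset\G(k)$ be regular. The solutions of $y^n=\gamma$ are the $u\sigma$ with $u\in T(E_k)$ and $\Nm\,u=\gamma$. If there are any, their classes form a torsor under $H^1(\Sigma,T(E_k))$. The map $x\mapsto x/\bar x$ from $T(E_k)$ to $(K\otimes E_k)^\times$, followed by the projection back, is squaring. So the Tate cohomology of $T(E_k)$ is a direct summand of that of $(K\otimes E_k)^\times$, functorially in $k$. Hilbert's Theorem 90 completes (2), and the Hasse norm theorem for $KE/K$ gives (3).
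\end{proof}

\subsection{The fixed locus}
A point $[x,g]\in\M$ is fixed by $\sigma$ exactly when some $\delta\in\G(E)\sigma$ satisfies $\delta x=x$ and $g^{-1}\delta g\in\U\sigma$. By neatness $\delta$ is unique and $\delta^n=1$. Hence
\begin{equation}\label{fixed0}
\M^\sigma=\coprod_{\delta}\G(E)^\delta\backslash\big(((\mathbb H^3)^n)^\delta\times\{g\U:g^{-1}\delta g\in\U\sigma\}\big),
\end{equation}
where $\delta$ runs over the conjugacy classes with $\delta^n=1$.

Call $c\in\U_v\sigma$ a \emph{cocycle} if $c^n=1$. Let $H^1(\U_v)$ be the set of $\U_v$-conjugacy classes of cocycles. It is finite, and trivial for almost all $v$ by Lang's theorem. Put $H^1(\U)=\prod_vH^1(\U_v)$ and $U_c=\U^c$. If $n$ is odd, Lemma \ref{norms}(1) identifies $U_c$ with a subgroup of $\G(\finadele_F)$, up to conjugacy, and \eqref{fixed0} becomes
\begin{equation}\label{fixed}
\M^\sigma=\coprod_{c\in H^1(\U)}M_{U_c}.
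\end{equation}
Since $H^1(\U_0)$ is finite, each $U_c$ may be taken inside one of finitely many fixed compact open subgroups.

\subsection{Heat kernels}
Let $h^j_t$ be the heat kernel of $\rho_{a,b}$-valued $j$-forms on $\mathbb H^3$, viewed as a matrix-valued function on $\PGL_2(\C)$. Put $k_t=\sum_j(-1)^jj\,\tr\,h_t^j$, and let $p_t$ be the scalar heat kernel. We write $O_\gamma$ for orbital integrals.

\begin{lem}\label{heat}
Let $\gamma\in\PGL_2(\C)$ be regular, of translation length $l\ge0$. Then
\[
|O_\gamma(k_t)|\le4\,O_\gamma(p_t),\qquad O_\gamma(p_t)=\frac{e^{-t-l^2/4t}}{\sqrt{4\pi t}\,|\kappa(\gamma)-4|}.
\]
Also $t^{3/2}k_t(1)$ is a power series in $t$, and $k_t(1)\ll e^{-t}$ for $t\ge1$.
\end{lem}

\begin{proof}
Let $\p$ be the tangent space of $\mathbb H^3$. On the compact diagonal torus, the character of $\sum(-1)^jj\wedge^j\p^*\otimes\rho_{a,b}$ is $z+z^{-1}-2$ times that of $\rho_{a,b}$. This equals $z^{m_+}+z^{-m_+}-z^{m_-}-z^{-m_-}$. By Kuga's lemma the Laplacian acts on the principal series $\pi_{m,\xi}$ by $\xi^2+m_+^2+m_-^2-m^2$. So $\tr\,\pi_{m,\xi}(k_t)$ is $\pm e^{-t(\xi^2+m_\mp^2)}$ if $|m|=m_\pm$, and $0$ otherwise. Likewise $\tr\,\pi_{m,\xi}(p_t)$ is $e^{-t(\xi^2+1)}$ if $m=0$, and $0$ otherwise. These traces are the Fourier transforms on $\C^\times$ of $|\kappa-4|\,O_\gamma$. As $m_\pm\ge1$, Fourier inversion gives the first two claims. The rest follows from the Plancherel formula, whose density is proportional to $\xi^2+m^2$.
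\end{proof}

\subsection{The trace formula}
For $\kappa\in F_v\setminus\{0,4\}$ define
\begin{equation}\label{Phi}
\Phi_v(\kappa)=\sum_y\vol(\U_v^y)^{-1},
\end{equation}
where $y$ runs over the $\U_v$-conjugacy classes in $\U_v\sigma$ with $\kappa(y^n)=\kappa$. The terms with $y$ conjugate under $\G(E_v)$ to a given $\delta$ add up to the twisted orbital integral
\[
TO_\delta(\U_v)=\int_{T(F_v)\backslash\G(E_v)}\mathbf 1_{\U_v\sigma}(x^{-1}\delta x)\,dx,\qquad\text{where }\vol(\U_v)=1.
\]
For odd $n$, Lemma \ref{norms}(2) gives $TO_\delta(\U_v)=\Phi_v(\kappa(\delta^n))$. We also regard ordinary orbital integrals as functions of $\kappa$. For a character $\chi$ of $U\subset\G(F_v)$,
\begin{equation}\label{Orb}
O_\kappa(\chi e_U)=\sum_\gamma\chi(\gamma)\,\vol(U^\gamma)^{-1},
\end{equation}
where $\gamma$ runs over the conjugacy classes of $U$ with $\kappa(\gamma)=\kappa$.

For a regular element $\gamma$ with $F$-torus $T$, put $m(\gamma)=\vol(T(F)\backslash T(\adele_F))$. For a function $\Psi$ on the loxodromic conjugacy classes of $\G(F)$, put
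\[
\E(\Psi,t)=\sum_\gamma m(\gamma)\Psi(\gamma)O_\gamma(k_t),\qquad
\E^+(\Psi,t)=\sum_\gamma m(\gamma)|\Psi(\gamma)|O_\gamma(p_t).
\]
Then $|\E|\le4\E^+$. If $f\in C_c^\infty(\G(\finadele_F))$ is supported in a finite union of compact subgroups, the Selberg trace formula reads
\begin{equation}\label{STF}
\sum_j(-1)^jj\,\mathrm{Tr}(fe^{-t\Delta_j})=(\text{terms of elements of finite order})+\E(O(f),t).
\end{equation}

\begin{prop}\label{TTF}
For any $n$, put $\E(t)=\sum_\delta m(\delta^n)O_{\delta^n}(k_t)\prod_vTO_\delta(\U_v)$, summed over the $\G(E)$-conjugacy classes in $\G(E)\sigma$ with $\delta^n$ loxodromic. Then
\begin{gather}
\sum_j(-1)^jj\,\mathrm{Tr}(\sigma e^{-t\Delta_j})=n\big(Vk_{nt}(1)+\E(nt)\big),\label{TTF1}\\
\log\tau_\sigma(\M,\loc_\iota)=n\,t_{a,b}V+\frac n2\int_0^\infty\E(t)\frac{dt}t.\label{TTF2}
\end{gather}
If $n$ is odd, then $\E(t)=\E(\Phi,t)$ with $\Phi=\prod_v\Phi_v$.
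\end{prop}

\begin{proof}
Unfold the trace as a sum over conjugacy classes $\delta\in\G(E)\sigma$. By neatness, only classes with $\delta^n$ trivial or loxodromic contribute. At infinity, $\sigma$ shifts the factors of $\PGL_2(\C)^n$, and $\delta$ is conjugate to $(\gamma,1,\dots,1)\sigma$ with $\gamma$ a component of $\delta^n$.

The heat kernel of $(\mathbb H^3)^n$ is a graded tensor product. The supertrace of $B_1\otimes\dots\otimes B_n$ composed with the cyclic shift is the supertrace of $B_1\cdots B_n$, and degree $j$ in the latter comes from degree $nj$ in the former. So the archimedean integrand is
\[
n\sum_j(-1)^jj\,\tr\big(h_t^j(x_1^{-1}\gamma x_2)h_t^j(x_2^{-1}x_3)\cdots h_t^j(x_n^{-1}x_1)\big).
\]
Integration over $x_2,\dots,x_n$ gives $nk_{nt}(x_1^{-1}\gamma x_1)$. By \eqref{fixed0}, the coefficients of the classes with $\delta^n=1$ add up to $V$. This proves \eqref{TTF1}.

The expansion of $k_t(1)$ at $t=0$ has no constant term, so rescaling $t$ does not change the derivative at $s=0$. This gives \eqref{TTF2}. The last assertion is Lemma \ref{norms}(2) and (3).
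\end{proof}

\section{Matching at places prime to the degree}\label{sec:match}

In \S\S\ref{cent}--\ref{locthm} we fix a finite place $v$, of residue characteristic $q$, and write $\U,\tU,\Phi$ for $\U_v,\tU_v,\Phi_v$.

\subsection{Centralizers}\label{cent}
By a \emph{centralizer} we mean a group $\tA=\tU^\gamma$, with $\gamma\in\U$ regular, which surjects onto $\Sigma$. It is an extension
\begin{equation}\label{ext}
1\to A\to\tA\to\Sigma\to1,\qquad A=\U\cap T(E_v).
\end{equation}
The abelian group $A$ is commensurable with a lattice in a free $\Q_q[\Sigma]$-module. So its Herbrand quotient is $1$:
\begin{equation}\label{herbrand}
|H^1(\Sigma,A)|=|\widehat H^0(\Sigma,A)|,\qquad\text{where }\widehat H^0(\Sigma,A)=A^\Sigma/\Nm\,A.
\end{equation}

\begin{defn}\label{descent}
We say that $\U$ is of \emph{descent type} if $\widehat H^0(\Sigma,A)=1$ for every centralizer.
\end{defn}

\begin{exam}\label{descentex}
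If $v$ splits completely and $\U=U^n$, then every $A$ is induced, so $\U$ is of descent type. The same conclusion holds if $E_v/F_v$ is unramified and $\U$ is the image of $(R\otimes O_{E_v})^\times$ for an order $R\subset D_v$. Indeed, by \'etale descent $A=(R'\otimes O_{E_v})^\times/O_{E_v}^\times$ for an order $R'\subset K$, and both unit groups are cohomologically trivial. These examples include the levels of \cite{Lip2} at all unramified places, and so at all $v\mid p$.
\end{exam}

An \emph{$n$-element} is an element whose order divides a power of $n$. Let $n$ be odd, and let $g\in A^\Sigma$ be a nontrivial $n$-element. It lies in $T(F_v)$ and has odd order, so it is regular. Hence
\begin{equation}\label{samecent}
\tU^g=\tA.
\end{equation}

\begin{lem}\label{split}
Let $n$ be odd and $v\nmid n$. If $y\in\U\sigma$ and $\gamma=y^n$ is regular, then \eqref{ext} splits for $\tA=\tU^\gamma$.
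\end{lem}

\begin{proof}
Since $A$ is abelian, it suffices to split \eqref{ext} over each Sylow subgroup $\Sigma_\ell$ of $\Sigma$. As $\ell\ne q$, the pro-$\ell$ subgroups of $\tU$ are finite. Let $s$ be the $\ell$-part of $y$ in the procyclic group which $y$ generates. Its image generates $\Sigma_\ell$. Put $g=s^{|\Sigma_\ell|}\in A^\Sigma$. If $g=1$, then $\langle s\rangle$ is a splitting.

Otherwise, let $P$ be a Sylow $\ell$-subgroup of $\tU$ containing $s$. Finite $\ell$-subgroups of $\PGL_2$ in characteristic zero are cyclic, because $\ell$ is odd. So $P\cap\U$ is abelian, and $P=(P\cap\U)\langle s\rangle$ centralizes $g$. By \eqref{samecent}, $P\subset\tA$. By Sylow's theorem $P$ contains a conjugate of $\Sigma_\ell$, which is the required splitting.
\end{proof}

\begin{lem}\label{dickson}
Let $n$ be odd and $v\nmid n$. A compact subgroup $U\subset\G(F_v)$ has at least one of the following properties.
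\begin{enumerate}
\item[(i)] $U=U'\rtimes Z$, where $U'$ has pro-order prime to $n$ and $Z$ is generated by an $n$-element.
\item[(ii)] Every $n$-element of $U$ is conjugate in $U$ to its inverse.
\end{enumerate}
\end{lem}

\begin{proof}
The group $U$ fixes a vertex of the tree of $\PGL_2$ over a finite extension of $F_v$. So it is an extension of a finite subgroup $\bar U\subset\PGL_2(\overline{\F}_q)$ by a pro-$q$ group. By the Schur--Zassenhaus theorem it suffices to treat $\bar U$. We use Dickson's list \cite[II.8.27]{Hu}. Subgroups of a Borel subgroup satisfy (i), and so does $A_4$. The remaining groups are dihedral, $S_4$, $A_5$, $\mathrm{PSL}_2(\F_{q^f})$ or $\PGL_2(\F_{q^f})$. In these, every semisimple element of odd order is conjugate to its inverse.
\end{proof}

\subsection{The local matching theorem}\label{locthm}

\begin{thm}\label{match}
Let $n$ be odd and $v\nmid n$. There are characters $\chi_c$ of $U_c$, with $\chi_c^n=1$, such that
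\[
\Phi(\kappa)=\sum_{c\in H^1(\U)}O_\kappa(\chi_ce_{U_c})\qquad(\kappa\ne0,4).
\]
If $\U$ is of descent type, this holds with $\chi_c=1$, for any $n$ and $v$. In both cases $\Phi$ is independent of the choice of generator $\sigma$, and the $\chi_c$ may be replaced by the $\chi_c^j$ for any $j$ prime to $n$.
\end{thm}

\begin{proof}
By \eqref{Orb}, the right side is a sum over $\U$-classes of commuting pairs $(c,\gamma)$. Sort it, and also \eqref{Phi}, by the $\U$-class of $\gamma$, where $\gamma=y^n$ in \eqref{Phi}. Only those $\gamma$ for which $\tA=\tU^\gamma$ is a centralizer occur, and every term then has the weight $\vol(A^\Sigma)^{-1}$. Let $X_A$ be the set of $A$-conjugacy classes of cocycles in $\tA$. We must prove that
\begin{equation}\label{count}
\#\big(\{y\in\tA\cap\U\sigma:y^n=\gamma\}/A\big)=\sum_{c\in X_A}\chi_c(\gamma).
\end{equation}

If \eqref{ext} does not split, both sides vanish by Lemma \ref{split}. This case does not arise in descent type, since $H^2\cong\widehat H^0$. If it splits, $X_A$ is a torsor under $H^1(\Sigma,A)$. The left side is then $|H^1(\Sigma,A)|$ if $\gamma\in\Nm\,A$, and $0$ otherwise. By \eqref{herbrand} this equals $\sum_{\psi\in Y_A}\psi(\gamma)$, where $Y_A$ is the character group of $A^\Sigma/\Nm\,A$. The theorem, including its last sentence, therefore follows if we can arrange that
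\begin{equation}\label{bij}
c\mapsto\chi_c|_{A^\Sigma}\ \text{ is a bijection }X_A\to Y_A\text{ for every split centralizer.}
\end{equation}
In descent type this is trivial. Assume from now on that $n$ is odd and $v\nmid n$.

\emph{Choice of bijections.} Call a split centralizer \emph{special} if $Y_A\ne1$. Then $A^\Sigma$ contains an $n$-element $g\neq1$. An element $w\in\U$ normalizing $\tA$ carries $g$ to an element of $T(F_v)$ with the same $\kappa$, that is, to $g^{\pm1}$. So by \eqref{samecent}, either $w\in A$, or $w$ acts on $A$ by inversion. In the second case $w$ acts on $Y_A$ by inversion, and on $X_A$ by an affine involution with linear part $-1$. These sets have the same odd cardinality, so $w$ has exactly one fixed point in each. We can therefore choose bijections $\psi_A:X_A\to Y_A$, for all special $\tA$, compatibly with conjugation by $\U$.

\emph{Cocycles for which $U_c$ fails \textup{(i)} of Lemma \ref{dickson}.} Put $\chi_c=1$. If $c$ lies in a special $\tA$, then by (ii) some $w\in U_c$ inverts $g$. This $w$ normalizes $\tA$ and fixes $c$. So $\psi_A(c)$ is the fixed point of inversion, and $\psi_A(c)=1=\chi_c|_{A^\Sigma}$.

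\emph{Cocycles with $U_c=U'\rtimes Z$ as in \textup{(i)}.} Let $\tA\ni c$ be a centralizer such that $A^\Sigma$ contains an $n$-element $g\ne1$. By Schur--Zassenhaus we may conjugate in $U_c$ so that $g\in Z$. Then $Z\subset A^\Sigma$, and $\tA=\tU^Z$ by \eqref{samecent}. So all such $\tA$ are conjugate under $U_c$, and the $n$-elements of $A^\Sigma$ map isomorphically onto $U_c/U'$. If there are such centralizers and they are special, let $\chi_c$ be the character of $U_c/U'$ which restricts to $\psi_A(c)$. By compatibility with conjugation, it does not depend on $\tA$. Otherwise put $\chi_c=1$. For all other centralizers containing $c$, the group $A^\Sigma$ has pro-order prime to $n$, so $\chi_c$ is trivial on it.

In every case $\chi_c|_{A^\Sigma}$ equals $\psi_A(c)$ if $\tA$ is special, and $1$ if not. This is \eqref{bij}.
\end{proof}

\begin{exam}
Let $E_v/F_v$ be tamely ramified of odd prime degree $p$, and $\U=\PGL_2(O_{E_v})$. The trivial cocycle gives $\PGL_2(O_{F_v})$. The other $(p-1)/2$ classes give Iwahori subgroups, carrying the characters of order $p$ up to inversion. The resulting sum takes the place of the test function constructed in \cite[\S6]{Lip2}.
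\end{exam}

\begin{exam}\label{volumes}
Let $v$ run over good places which split completely in $E$. Let $\U_v$ consist of the $n$-tuples of elements of an Iwahori subgroup whose images in the residual torus have product $1$, and let $\U$ agree with a neat $\U_0$ elsewhere. Then $\vol(\M)\asymp\N v^{\,n+1}$, while $V\asymp\N v^{\,2}$ and $\beta\ll1$.
\end{exam}

\begin{rem}\label{even}
Theorem \ref{match} fails for $n=2$. Let $v$ be split, with residue field $\F_q$ and $q\equiv1\bmod 4$. Let $T$ be the diagonal torus of $\PGL_2(\F_q)$, let $u\in T$ have order $4$, and let $w$ be a Weyl element. Let $\U$ be the preimage of the group generated by $(wu,w)$, $(w,wu)$ and the diagonal copy of $T$. Half of the elements $y\in\U\sigma$ have $\kappa(y^2)\equiv2\bmod v$, and $\Phi(\kappa)\gg q$ for such $\kappa$. But there are at most four classes of cocycles, and each has $O_\kappa(e_{U_c})\le2$.
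\end{rem}

\subsection{Comparison of analytic torsion}\label{compare}
We prove the first identity of Theorem \ref{A}. Theorem \ref{match} applies at every place, with trivial characters at almost all of them. For $c\in H^1(\U)$ let $\chi_c$ be the product of the local characters, and put $f=\sum_c\chi_ce_{U_c}$. Then $O(f)=\Phi$. By \eqref{fixed} the $\chi_c$ define a flat line bundle $\chi$ on $\M^\sigma$, and the left side of \eqref{STF} is the weighted heat trace of $L_\iota\otimes\chi$. By neatness the right side is $Vk_t(1)+\E(\Phi,t)$. Comparison with Proposition \ref{TTF} gives $\tau_\sigma(\M,\loc_\iota)=\tau(\M^\sigma,L_\iota\otimes\chi)^n$. \qed

\section{Estimates at places dividing the degree}\label{sec:wild}

In this section $n\ge1$ is odd and $v$ is a fixed place of odd residue characteristic $q$. We put $k=F_v$ and drop the subscript $v$ elsewhere. Let $U=\U^\sigma$, $U_0=\U_0^\sigma$ and $I=[U_0:U]$.

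A \emph{shell} $\sh$ is a subset of $O_k\setminus\{0,4\}$ defined by prescribing $|\kappa|$ and $|\kappa-4|$. The function $\Phi$ is supported on the union of the shells. Put
\[
r=r(\sh)=|\kappa(\kappa-4)|^{1/2}=|\alpha-\alpha^{-1}|\le1,
\]
and let $\nu(\sh)$ be the probability that a Haar-random $y\in\U\sigma$ has $\kappa(y^n)\in\sh$.

\begin{prop}\label{wild}
Uniformly in $\U\subset\U_0$ and $\sh$:
\begin{enumerate}
\item $|\kappa-4|^{1/2}\,\Phi(\kappa)\ll\nu(\sh)\,I^{3/4}\,|\kappa|^{-1/2}|\kappa-4|^{-1}$ for $\kappa\in\sh$;
\item $\nu(\sh)\ll I\,r^\eta$;
\item on $\sh$, the function $\Phi$ is constant on all balls of some radius $\gg(r/I)^C$.
\end{enumerate}
\end{prop}

The proof rests on a lower bound for the intersection of $\U$ with the centralizer of any of the elements $y$.

\subsection{Centralizers are large}
For a torus $T$ with root $\alpha$, put $T_r=\{u\in T(k):|\alpha(u)-1|<r\}$. This is a pro-$q$ group of volume $\asymp r$.

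\begin{lem}\label{large}
Let $y\in\U\sigma$, with $\kappa(y^n)\in\sh$ and centralizer $T(k)$. Then $[T_r:T_r\cap\U]\ll I^{3/4}$.
\end{lem}

\begin{proof}
Let $\g$ be the Lie algebra of $\G(E_v)$, viewed over $k$. Fix a $\tU_0$-stable $O_k$-lattice $\g_0$, so small that $\exp\g_0$ is a uniform subgroup of $\U_0$. The group $\U\cap\exp\g_0$ is torsion free of bounded rank. So it has a characteristic uniform subgroup of bounded index \cite[Theorems 3.10 and 4.5]{DDMS}. The logarithm $\uu$ of this subgroup is a $\tU$-stable Lie lattice over $\Z_q$ \cite[\S4.5]{DDMS}. Put $\h=\uu^\sigma$, so that $[\g_0^\sigma:\h]\asymp I$. Let $\langle\,,\rangle$ be the $E_v$-valued Killing form, and $(\,,)$ its trace to $k$. Put $\gamma=y^n$, and fix a small $r_0>0$.

\emph{Case 1: $r<r_0$.} There is a fixed even integer $e$ with $Z=\log\gamma^e\in\uu$. Then $Z\in\mathrm{Lie}\,T$, and $|d\alpha(Z)|\asymp r$ because $|\alpha(\gamma)^2-1|=r$. Let $R=\{x\in O_k:x\uu\subset\uu\}$, an order of $k$. Since $\exp(RZ)\subset T(k)\cap\U$, it suffices to show that $[O_k:R]\ll I^{3/4}$. This is trivial if $k=\Q_q$. So let $k$ be quadratic, and write $R=\Z_q+q^mO_k$.

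For $X_1,X_2,X_3\in\g^\sigma$, the alternating sum of the products $\mathrm{ad}X_i\,\mathrm{ad}X_j\,\mathrm{ad}X_l$ is a scalar, by Schur's lemma. Taking traces shows that this scalar is $\omega(X_1,X_2,X_3)=\langle[X_1,X_2],X_3\rangle$. Hence $\omega(\h,\h,\h)\subset R$.

Choose a $\Z_q$-basis $e_1,\dots,e_6$ of $\g_0^\sigma$ such that the $q^{k_i}e_i$ are a basis of $\h$, with $0\le k_1\le\dots\le k_6$. The $\Q_q$-span of $e_1,\dots,e_5$ contains a $k$-plane and a vector outside it, so $\omega$ maps it onto $k$. The set of bases of $\g_0^\sigma$ is compact. So for some $i<j<l\le5$, the image of $\omega(e_i,e_j,e_l)$ in $k/\Q_q$ has size $\gg1$. Therefore
\[
m\le k_3+k_4+k_5+O(1)\le\tfrac34(k_1+\dots+k_6)+O(1),
\]
as required.

\emph{Case 2: $r\ge r_0$.} Let $Z$ be a primitive vector of $\g_0$ spanning the $k$-line $\g^y=\mathrm{Lie}\,T$. The pairs $(y,Z)$ with $y\in\U_0\sigma$ and $r\ge r_0$ form a compact set $\Omega$, independent of $\U$. On $\Omega$ we have $|(Z,Z)|\asymp|d\alpha(Z)|\asymp1$. It suffices to show that $\Lambda=\{x\in k:xZ\in\uu\}$ has volume $\gg I^{-1/2}$.

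We first produce an anisotropic $\sigma$-fixed vector from $Z$. Let $B$ be the $k$-span of the orbit of $Z$ under $\langle y,\sigma\rangle$, and let $\bar B=B/(B\cap B^\perp)$, a nondegenerate quadratic space. The eigenvalues of $y$ on $\g$ are the $n$-th roots of $1$, $\alpha(\gamma)$ and $\alpha(\gamma)^{-1}$. Since $n$ is odd and $\alpha(\gamma)\ne\pm1$, the eigenvalue $1$ is simple and $-1$ does not occur. The vector $Z$ is nonzero in $\bar B$, and the other eigenvalues of $y$ on $\bar B$ come in inverse pairs. So $\dim\bar B$ is odd. As $\sigma$ is an isometry of odd order, $\bar B^\sigma$ is nonzero and nondegenerate.

Let $\pi=\frac1n\sum\sigma^j$. We have shown that the form is nonzero on $\pi B$. By polarization there is a sum $P$ of at most two words in $y^{\pm1}$ and $\sigma$ such that $Z'=\pi PZ$ is anisotropic. This is an open condition on $(y,Z)$. By compactness of $\Omega$, finitely many $P$ suffice, and we may take $Z'$ bounded with $|(Z',Z')|\gg1$.

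Write the characteristic polynomial of $y$ on $\g$ over $\Q_q$ as $(x-1)^{[k:\Q_q]}P_y(x)$. Then $P_y\in\Z_q[x]$, and $|P_y(1)|\gg1$ on $\Omega$. The operator $P_y(y)$ preserves $\uu$ and sends $X$ to $P_y(1)\frac{(X,Z)}{(Z,Z)}Z$. The adjoint $P^*$ also preserves $\uu$, and $(P^*X,Z)=(X,Z')$ for $X\in\h$. It follows that
\[
\vol(\Lambda)\gg\vol\big((\h,Z')\big).
\]

Let $\p$ be the plane orthogonal to $Z'$ in $\g^\sigma$. Then $I^{-1}\asymp\vol((\h,Z'))\,\vol(\h\cap\p)$. Choose $X\in\h\cap\p$ of maximal norm, and write $X=xe_1$, where $e_1,e_2$ is an $O_k$-basis of $\g_0\cap\p$. Let $\Lambda'\subset k$ be the set of $e_2$-coordinates of $\h\cap\p$. As $\h\cap ke_1\subset O_kX$, we have $\vol(\h\cap\p)\le|x|\,\vol(\Lambda')$. As $\h$ is a Lie lattice,
\[
(\h,Z')\supset([X,\h\cap\p],Z')=x\Lambda'\cdot([e_1,e_2],Z'),
\]
and the last factor has size $\asymp1$. Hence $\vol(\h\cap\p)\ll\vol((\h,Z'))$, and so $\vol((\h,Z'))\gg I^{-1/2}$.
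\end{proof}

\subsection{Proof of Proposition \ref{wild}}
(1) We may assume that $\kappa=\kappa(\gamma)$, where $\gamma=\delta^n$ and $\delta\in\U\sigma$ has centralizer $T(k)$. For $u\in T_r$ we have $(\delta u)^n=\gamma u^n$, and $\kappa(\gamma u^n)\in\sh$ because $|\alpha(\gamma)\pm1|\ge r$. If $x^{-1}\delta x\in\U\sigma$, then $x^{-1}\delta ux\in\U\sigma$ for all $u\in T_r\cap x\U x^{-1}$. So Lemma \ref{large} and Fubini's theorem give
\[
\int_{T_r}TO_{\delta u}(\U)\,du\gg rI^{-3/4}\,\Phi(\kappa).
\]
On the other hand, the map $(x,u)\mapsto x^{-1}\delta ux$ on $(T(k)\backslash\G(E_v))\times T_r$ is at most $2n$-to-one, since the image determines $\gamma u^n$ up to inversion. Its Jacobian is $|\det(1-\delta u\mid\g/\mathrm{Lie}\,T)|=|n|\,|\kappa-4|$. So the same integral is $\ll\nu(\sh)|\kappa-4|^{-1}$. This proves (1).

(2) The set $\U\sigma$ is a union of cosets $Uy$. For $y=h\sigma\in\U_0\sigma$ and $u\in D_v^\times$, we have over $\bar k$
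\[
\kappa((uy)^n)=\frac{\tr(uh_1uh_2\cdots uh_n)^2}{\det(uh_1uh_2\cdots uh_n)},
\]
where the $h_i$ are the conjugates of a lift of $h$. The numerator is nonzero at a generic matrix $u$ of rank one, so this function is not constant. The numerator of $\kappa(\kappa-4)$ is therefore a nonzero polynomial in $u$ of degree $4n$, which stays in a compact set as $y$ varies. For such a family, the set of bounded $u$ at which the polynomial has size $\le\epsilon$ has measure $\ll\epsilon^\eta$. So the $u\in U_0$ with $\kappa((uy)^n)\in\sh$ have measure $\ll r^\eta$. Division by $\vol(U)$ gives (2).

(3) Let $\delta$ be as in (1). There is $r'\gg r/I^C$, which we take to be at most a small multiple of $r$, such that every subgroup of index $\ll I^{3/4}$ in $T_r$ contains $T_{r'}$. Let $u\in T_{r'}$. By Lemma \ref{large}, if either of $x^{-1}\delta x$ and $x^{-1}\delta ux$ lies in $\U\sigma$, then so does the other. Hence $\Phi(\kappa(\gamma u^n))=\Phi(\kappa)$. The derivative of $\kappa$ along $T$ is $\alpha-\alpha^{-1}$, so by Hensel's lemma the values $\kappa(\gamma u^n)$ fill a ball of radius $\gg rr'$. Thus $\Phi$ is constant on a ball of this radius around each point of its support in $\sh$. This implies (3), because the metric is an ultrametric. \qed

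\section{Asymptotic growth of equivariant analytic torsion}\label{sec:limit}

By \eqref{TTF2} we must bound $\int\E(t)\,dt/t$. The difficulty lies at large $t$. There the spectral gap on $\M$ only gives a bound proportional to $\vol(\M)$, and $\vol(\M)$ need not be bounded in terms of $V$.

\subsection{Two counting estimates}
Fix a compact open subgroup $J=\prod J_v\subset\G(\finadele_F)$.

\begin{lem}\label{BS}
For all open subgroups $U\subset J$ and all $t>0$,
\[
\E^+(O(e_U),t)\ll t\,\vol(M_U)^{1-\eta}|\pi_0(M_U)|^\eta.
\]
\end{lem}

\begin{proof}
The left side is the loxodromic part of the scalar heat trace of $M_U$. By H\"older's inequality we may treat one component $\Gamma\backslash\mathbb H^3$, of volume $w$. Here $\Gamma$ is a congruence subgroup of one of finitely many lattices $\Gamma_1$.

By \cite[Theorem 1.11]{7s}, the group $\mathrm{SL}_1(D)$ has an arithmetic subgroup in which an element $g\ne1$ of word length $l$ fixes at most $e^{Cl}m^{1-\eta}$ cosets of any congruence subgroup of index $m$. Apply this to a fixed power of a loxodromic $\gamma\in\Gamma_1$, suitably conjugated. It shows that $\gamma$ has $\ll e^{Cl(\gamma)}w^{1-\eta}$ fixed points on $\Gamma_1/\Gamma$, where $l(\gamma)$ is the translation length. By Lemma \ref{heat}, the loxodromic part is then $\ll te^{Ct}w^{1-\eta}$. This suffices for $t\le t_0=1+\epsilon\log w$, with $\epsilon$ small and fixed.

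The remaining terms of the heat trace are $\ll we^{-t}$ for $t\ge1$. So the whole trace at $t_0$ is $\ll w^{1-\eta}$, with a smaller $\eta$. The trace decreases in $t$ and all its geometric terms are positive, which gives the bound for $t\ge t_0$.
\end{proof}

\begin{lem}\label{classno}
Let $S$ be a fixed finite set of finite places. Let $\gamma\in\G(F)$ be loxodromic, with $\kappa=\kappa(\gamma)\in O_F$, and conjugate into $J_v$ for all $v\notin S$. Then $\kappa=x^2/d$, with $x\in O_F$ and $d$ in a fixed finite subset of $O_F$. We have $\N x\asymp|\kappa|\asymp e^{l(\gamma)}$ and $l(\gamma)\gg1$, and
\[
m(\gamma)\prod_{v\notin S}O_\gamma(e_{J_v})\ll|\kappa-4|^{1+\epsilon}\prod_{v\in S}|\kappa-4|_v^{1/2}.
\]
\end{lem}

\begin{proof}
The valuation of $\kappa$ is even at every $v\notin S$ with $J_v=\PGL_2(O_{F_v})$. So $\kappa$ lies in one of finitely many square classes. The claims about $l(\gamma)$ follow from $\kappa=2+\alpha+\alpha^{-1}$ and the discreteness of $O_F$.

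Let $\mathfrak d$ be the discriminant of $K/F$. The class number formula gives $m(\gamma)\ll\N\mathfrak d^{1/2+\epsilon}$. For each $v$ we have $O_\gamma(e_{J_v})\ll|(\kappa-4)/\mathfrak d|_v^{-1/2}$. If $J_v=\PGL_2(O_{F_v})$, the count of fixed vertices in the tree \cite[\S5]{Lan} gives this with constant $4$, and gives $O_\gamma=1$ when $v\nmid\kappa-4$. At these places $\mathfrak d$ divides $\kappa-4$. Now multiply and use the product formula.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $S$ be the set of places dividing $n$. A shell $\sh$ now means a tuple of shells $(\sh_v)_{v\in S}$, and $I,r,\nu$ denote the products of the local quantities. Put $Q=I/r$.

Let $c$ run over $\prod_{v\notin S}H^1(\U_v)$. Let $f_c=\chi_ce_{U_c}$ be the function on the adeles away from $S$ given by Theorem \ref{match}. Put $W_c=\vol(U_c)^{-1}$, and let $\beta_c\ll W_c$ be the number of components of $M_{U_{0,S}U_c}$. By \eqref{fixed},
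\begin{equation}\label{sums}
I\sum_cW_c\ll V,\qquad\sum_c\beta_c\le\beta.
\end{equation}
By Theorem \ref{match}, $\Phi$ is the sum over all $\sh$ and $c$ of the functions
\[
\Psi=\mathbf 1_\sh\,\Phi_S\cdot O(f_c),\qquad\Phi_S=\prod_{v\in S}\Phi_v.
\]

\begin{lem}\label{three}
For each $\sh$ and $c$,
\begin{align}
|\E(\Psi,t)|&\ll W_c\,\nu\,I^{3/4}\,te^{\epsilon t}&&(t>0),\label{B1}\\
|\E(\Psi,t)|&\ll Q^CW_c^{1-\eta}\beta_c^\eta\,t&&(t>0),\label{B2}\\
|\E(\Psi,t)|&\ll Q^CW_c\,e^{-\eta t}&&(t\ge1).\label{B3}
\end{align}
\end{lem}

\begin{proof}
The group $U_c$ lies in one of finitely many fixed groups $J^S$, and $|f_c|\ll W_ce_{J^S}$. Put $H=\prod_{v\in S}|\kappa|_v^{-1/2}|\kappa-4|_v^{-1}$, which is constant on $\sh$. Lemmas \ref{heat} and \ref{classno} and Proposition \ref{wild}(1) give
\begin{equation}\label{sumx}
\E^+(\Psi,t)\ll W_c\,\nu\,I^{3/4}\,H\sum_{\kappa=x^2/d\in\sh}e^{\epsilon l}\,t^{-1/2}e^{-t-l^2/4t}.
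\end{equation}
We claim that the sum has $\ll X^{1+\epsilon}/H$ terms with $\N x\le X$.

Fix $d$. The polynomial $x(x^2-4d)$ has simple roots. For $v\in S$ let $x_v$ be a root nearest to $x$ in $\overline{F}_v$. Then $|x-x_v|_v\asymp|\kappa|_v^{1/2}|\kappa-4|_v$. For each choice of $(x_v)$, this confines $x$ to one residue class modulo an ideal of norm $\asymp H$. So there are $\ll X/H+1$ terms. Roth's theorem \cite[Theorem 6.2.3]{BG}, with target $\infty$ at the infinite place, gives
\[
\prod_{v\in S}|x-x_v|_v\gg\N x^{-1-\epsilon}
\]
for all $x\in O_F$ which are not roots. (This is the classical bound for the $S$-part of a polynomial value; compare \cite[Theorem 2.1]{BEG}.) So $H\ll X^{1+\epsilon}$ if there is any term at all, and the claim follows. Since $\N x\asymp e^l$ and $l\gg1$, summing the Gaussian in \eqref{sumx} gives \eqref{B1}.

Let $f^0=\sum e_{J}$, where $J$ runs over representatives of the maximal compact subgroups of $\G(F_S)$. By \eqref{Orb}, $O(f^0)\ge1$ at all regular compact elements. By Proposition \ref{wild}(1), $\Phi_S\ll Q^C$ on $\sh$. So $|\Psi|\ll Q^C\sum_JO(e_{JU_c})$. The spaces $M_{JU_c}$ and $M_{U_{0,S}U_c}$ have a common cover of bounded degree, so \eqref{B2} follows from Lemma \ref{BS}.

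For \eqref{B3}, put $R=\mathbf 1_\sh\Phi_S/O(f^0)$, and define $f_\sh(g)=f^0(g)R(\kappa(g))$ on $\G(F_S)$. Then $O(f_\sh\otimes f_c)=\Psi$ and $|f_\sh|\ll Q^C$. Apply Proposition \ref{wild}(3) to $\Phi_S$, and also, with $n=1$, to each $O(e_J)$. It shows that $f_\sh$ is bi-invariant under an open subgroup $J_\sh\subset U_{0,S}$ of index $\ll Q^C$.

Now use \eqref{STF} for $f=f_\sh\otimes f_c$. The operator $f$ has norm $\ll Q^C$, and it factors through the forms on $M_{J_\sh U_c}$ twisted by the unitary line bundle of $\chi_c$. The heat trace on these forms at $t=1$ is $\ll\vol(M_{J_\sh U_c})\ll Q^CW_c$. By strong acyclicity, the left side of \eqref{STF} is $\ll Q^CW_ce^{-\eta t}$ for $t\ge1$. Elements of order $1$ or $2$ do not contribute, since $f_\sh$ vanishes where $\kappa\in\{0,4\}$. There are finitely many other classes of finite order, and each contributes $\ll Q^CW_ce^{-t}$ by Lemma \ref{heat}. This proves \eqref{B3}.
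\end{proof}

Let $\theta>0$ be small. For $t\ge1$, multiply \eqref{B1}, \eqref{B2} and \eqref{B3} with exponents $1-2\theta$, $\theta$ and $\theta$, taking $\epsilon<\eta\theta$. For $t\le1$ do the same, with \eqref{B2} in place of \eqref{B3}. By Proposition \ref{wild}(2) we have $\nu^{1-2\theta}\le\nu^{1/8}\ll I^{1/8}r^{\eta/8}$. Hence
\[
\int_0^\infty|\E(\Psi,t)|\frac{dt}t\ll W_c^{1-\eta\theta}\beta_c^{\eta\theta}\;I^{7/8+2C\theta}\;r^{\eta/8-2C\theta}.
\]
Choose $\theta$ so small that the exponent of $I$ is at most $1-\eta\theta$ and the exponent of $r$ is positive. The sum over $\sh$ is then a product of convergent geometric series. By H\"older's inequality and \eqref{sums}, the sum over $\sh$ and $c$ is $\ll V^{1-\eta\theta}\beta^{\eta\theta}$. Theorem \ref{B} now follows from \eqref{TTF2}. \qed

\begin{rem}
The use of Roth's theorem makes the implied constant ineffective.
\end{rem}

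\subsection{Classical levels in any degree}\label{anydegree}
We prove the limit formula of Theorem \ref{D}. Let $S_0$ consist of the places which divide $2n$, or ramify in $E$ or $D$, or have $\U_{0,v}\ne\PGL_2(O_{E_v})$. Let $\n$ be prime to $S_0$.

For $v\notin S_0$, both $\U_v$ and $\U_{0,v}$ come from orders as in Example \ref{descentex}, and both have trivial $H^1$ by Lang's theorem. Hence $\Phi_v=O(e_{U_v})$ with $U_v=\U_v^\sigma$, by Theorem \ref{match}. Also $\M^\sigma$ covers the fixed locus of level $\U_0$ with degree $[\U_0^\sigma:\U^\sigma]$. The usual index formulas give $\vol(\M)\ll V^n$ and $V\ll\N\n^3$.

Consider the classes $\delta$ which contribute to $\E(t)$ and have a given $\kappa=\kappa(\delta^n)$. As in Lemma \ref{classno}, $\kappa=x^2/d$. Two such classes differ by an element of $H^1(\Sigma,T(E))\subset\mathrm{Br}(F)[2]$. This element is trivial at every $v\notin S_0$ prime to $\kappa-4$, because there the sum \eqref{Phi} for $\U_{0,v}$ equals $1$ and so has only one term. Hence there are $\ll|\kappa|^\epsilon$ such classes.

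At $v\in S_0$ the level is fixed, and Harish-Chandra descent to centralizers gives the usual bound $TO_\delta(\U_{0,v})\ll|\kappa-4|_v^{-1/2}$. Suppose that $v^m$ exactly divides $\n$. An element of $\PGL_2(O_{F_v})$ with invariant $\kappa$ fixes at most $4|\kappa-4|_v^{-1/2}$ points of $\mathbb P^1(O_F/v^m)$, since these solve a quadratic congruence. Let $\mathfrak a$ be the greatest common divisor of $\kappa-4$ and $\n$. As $\U$ is contained in the group of type $\Gamma_0(\n)$, the proof of Lemma \ref{classno} now gives
\[
m(\delta^n)\prod_vTO_\delta(\U_v)\ll V\,|\kappa-4|^{1+\epsilon}\,\N\mathfrak a^{1/2}\,\N\n^{-1/2+\epsilon}.
\]
If $\N x\le X$, then $\N\mathfrak a\ll X^2$. The congruence $x^2\equiv4d\bmod\mathfrak a$ has $\ll\N\n^\epsilon$ solutions. So
\[
\sum_{\N x\le X}\N\mathfrak a^{1/2}\ll\N\n^\epsilon\sum_{\mathfrak a\mid\n,\ \N\mathfrak a\ll X^2}\N\mathfrak a^{1/2}\Big(\frac X{\N\mathfrak a}+1\Big)\ll\N\n^{2\epsilon}X.
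\]
As in the proof of \eqref{B1}, this gives $\E(t)\ll V\,\N\n^{-1/2+\epsilon}\,te^{\epsilon t}$. For $t\ge1$, \eqref{TTF1} and strong acyclicity give $\E(t)\ll V^ne^{-\eta t}$. Use the first bound in \eqref{TTF2} for $t\le C\log\N\n$, and the second for larger $t$. \qed

\section{Growth of torsion cohomology}\label{sec:coh}

In this section $n$ is arbitrary. Put
\[
\mathcal T=\frac1{\varphi(n)}\sum_g\sum_\iota\log\tau_g(\M,\loc_\iota),
\]
where $g$ runs over the generators of $\Sigma$. We prove the following in \S\S\ref{CM}--\ref{smith}, and deduce the main theorems in \S\ref{final}.

\begin{prop}\label{bridge}
We have $-\mathcal T=\Lef(\M,\loc)+\sum_{\ell\mid n}r_\ell\log\ell$, where $\ell$ runs over primes, $r_\ell\in\Q$, and
\[
|r_\ell|\ll\log|H^*(\M,\loc)[\ell^\infty]|.
\]
If $n$ is prime, the same holds for any equivariant lattice, with $\beta$ added to the bound.
\end{prop}

\subsection{The Cheeger--M\"uller theorem}\label{CM}
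Let $H\subset\Sigma$ be a subgroup. Each component of $\M^H$ is a compact locally symmetric space for $\PGL_2(\C)^{n/|H|}$, so its Euler characteristic is $0$. Each eigenbundle of $H$ on $\loc_\iota|_{\M^H}$ comes from a representation of this semisimple group. So the metric on its determinant is flat.

Choose invariant Morse--Smale data on $\M$ whose Hessians are positive definite normal to all fixed point sets \cite[Theorems 1.8 and 1.10]{BZ}. The descending cells make $\M$ a $\Sigma$-CW complex. Let $C^\bullet$ be its cochain complex with coefficients in $\loc$. Thus $C^i=\bigoplus\loc_x$, summed over the critical points of index $i$, and $C^\bullet\otimes_\iota\C$ has a Laplacian $\Delta^C$.

We use the Bismut--Zhang theorem \cite[Theorem 0.2]{BZ} in the form given in \cite[Appendix B]{Lip1}. For these Morse data, if every component of $\M^g$ has odd dimension, and the $1$-form $\tr(g\,h^{-1}\nabla h)$ attached to the metric $h$ vanishes on $\M^g$, then
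\[
\log\tau_g(\M,\loc_\iota)=-\frac12\sum_j(-1)^jj\,\tr(g\log\Delta_j^C).
\]
Both conditions hold for a generator $g$, the second by the flatness just noted.

Let $\mathcal T_H=-\frac12\sum(-1)^jj\log\det\Delta_j^C$, computed on $(C^\bullet)^H\otimes_\Z\C$. A character of $\Sigma$ of order $d$ has mean value $\mu(d)/\varphi(d)$ on the generators. So M\"obius inversion gives
\begin{equation}\label{moebius}
\mathcal T=\sum_{d\mid n}\frac{\mu(d)}{\varphi(d)}\sum_{e\mid d}\mu(d/e)\,\mathcal T_{\langle\sigma^e\rangle}.
\end{equation}

\begin{lem}\label{covol}
$\mathcal T_H=-\sum_i(-1)^i\log|H^i((C^\bullet)^H)|$.
\end{lem}

\begin{proof}
Up to sign, the two sides differ by $\sum(-1)^i\log\mathrm{covol}\,(C^i)^H$ \cite[\S2]{BV}. This is the sum over the critical points $x$ of $(-1)^{\mathrm{ind}\,x}\phi_{H_x}(x)$, where $H_x$ is the stabilizer of $x$ and
\[
\phi_{H'}(x)=\frac1{[H:H']}\Big(\log\mathrm{covol}\,\loc_x^{H'}+\frac12\,\mathrm{rank}\,\loc_x^{H'}\cdot\log[H:H']\Big).
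\]
By flatness, $\phi_{H'}$ is locally constant on $\M^{H'}$. By M\"obius inversion, $\phi_{H_x}(x)=\sum_{H'\subset H_x}\psi_{H'}(x)$, with $\psi_{H'}$ locally constant on $\M^{H'}$. So the sum is a linear combination of Euler characteristics of components of the $\M^{H'}$, and it vanishes.
\end{proof}

\subsection{Smith theory}\label{smith}
Fix a prime $\ell\mid n$ and an $\ell$-subgroup $P\subset\Sigma$. Let $O$ be the completion of $O_N$ at a prime above $\ell$, with residue field $\F$. In this subsection $C$ denotes $C^\bullet\otimes_{O_N}O$. For a complex $B$, let $h(B)$ be the total length of its cohomology.

The stabilizer of a point $x$ permutes the factors of the tensor product $\loc_x$. So each term of $C$ is a direct sum of permutation modules $O[P/R]$. For $Q\subset P$, the \emph{Brauer quotient} $C(Q)$ is $(C\otimes\F)^Q$ modulo the transfers from proper subgroups of $Q$. This functor sends $O[P/R]$ to $\F[P/R]$ if $Q\subset R$, and to $0$ otherwise.

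\begin{lem}\label{perm}
$h(C^P)\ll h(C)+\sum_{Q\subset P}h(C(Q))$.
\end{lem}

\begin{proof}
Let $B$ be a complex of permutation modules over $O$ or $\F$ for a quotient $P'$ of $P$, in degrees $[0,3n]$, with $b$ non-free indecomposable summands. We claim that
\begin{equation}\label{ss}
h(B^{P'})\ll h(B)+b.
\end{equation}
Since $P'$ is cyclic, the spectral sequence starting with $H^i(P',H^j(B))$ shows that each hypercohomology group of $B$ has length at most $h(B)$. The spectral sequence starting with $H^j(P',B^i)$ has bottom row $B^{P'}$, and each of its other rows has length $\ll b$. Only the first $3n$ of these rows can interact with the bottom one. This proves \eqref{ss}.

All the terms in the lemma are invariant under equivariant homotopy equivalence. So we may cancel pairs of summands until no matrix entry of the differential of $C$, between indecomposable summands, is an isomorphism. Let $b_Q$ be the number of summands $O[P/Q]$ that remain.

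Apply \eqref{ss} to $B=C(Q)$ and $P'=P/Q$, so that $b=\sum_{R\supsetneq Q}b_R$. The complex $B^{P'}$ has dimension $b_Q+b$. A non-invertible endomorphism of $\F[P']$ kills the invariants, so the differential of $B^{P'}$ has rank at most $2b$. Hence $b_Q\ll h(C(Q))+b$. By downward induction on $Q$ we get $\sum b_Q\ll\sum h(C(Q))$. Now apply \eqref{ss} to $C$.
\end{proof}

\begin{lem}\label{smithineq}
$h(C(Q))\le2h(C)$ for every $Q\subset P$.
\end{lem}

\begin{proof}
On $\M^Q$ put $L_Q=\bigotimes_{0\le j<n/|Q|}(\sigma^j)^*L\otimes\F$. There $\loc\otimes\F=L_Q^{\otimes|Q|}$, with $Q$ permuting the factors. The map $x\mapsto x^{\otimes|Q|}$ identifies the Brauer quotient of this local system with a Frobenius twist of $L_Q$. Hence $h(C(Q))=\dim H^*(\M^Q,L_Q)$. For $Q=1$ this is at most $2h(C)$, by universal coefficients. So it suffices to prove that $h(C(Q))\le h(C(Q'))$ when $[Q:Q']=\ell$.

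The group $Q/Q'\cong\Z/\ell$ acts on the pair $(\M^{Q'},L_{Q'})$. Its fixed set is $Y=\M^Q$, on which $L_{Q'}=L_Q^{\otimes\ell}$. It also acts by cyclic permutation on the pair $(Y^\ell,L_Q^{\boxtimes\ell})$, with the same fixed set and the same equivariant local system on it. Tate hypercohomology is unchanged by restriction to the fixed set, since the relative cochains are free. So the two pairs have the same $\widehat H^0$.

For the first pair, $\dim\widehat H^0\le\dim H^*(\M^{Q'},L_{Q'})$. The cochain complex of the second is equivariantly quasi-isomorphic to $H^*(Y,L_Q)^{\otimes\ell}$. This is the sum of a free module and a trivial module of dimension $\dim H^*(Y,L_Q)$. So $\dim\widehat H^0=\dim H^*(Y,L_Q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bridge}]
Insert Lemma \ref{covol} into \eqref{moebius}. We have
\[
H^i\big((C^\bullet)^{\sigma^e}\big)[1/n]=\bigoplus_{d\mid e}H^i(\M,\loc)[1/n]^{P_d(\sigma)}.
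\]
So the primes not dividing $n$ contribute exactly $\Lef(\M,\loc)$ to $-\mathcal T$. At a prime above $\ell\mid n$, the complex $C^H$ is a direct summand of $C^P$, where $P$ is the Sylow $\ell$-subgroup of $H$. Lemmas \ref{perm} and \ref{smithineq} give $h(C^H)\ll h(C)$, which is the required bound.

Now let $n=\ell$ be prime and let the lattice be arbitrary. Only the bound for $h(C^\Sigma)$ needs a new proof. By the argument for \eqref{ss}, it suffices to bound the groups $E_2^{i,j}=H^i(\M^\sigma,\widehat H^j(\Sigma,\loc\otimes O))$. They form a spectral sequence converging to the Tate hypercohomology of $C$, whose groups have length at most $h(C)$. As $\dim\M^\sigma=3$, every differential starts in column $0$ or ends in column $3$. The terms in these two columns have length $\ll\beta$. So every $E_2^{i,j}$ has length $\ll h(C)+\beta$.
\end{proof}

\subsection{Proofs of the cohomological theorems}\label{final}

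\begin{proof}[End of the proof of Theorem \ref{A}]
By the last sentence of Theorem \ref{match}, the identity of \S\ref{compare} holds for every generator of $\Sigma$ and every Galois conjugate of $\chi$. Summing over $\iota$ and applying M\"uller's theorem \cite{Mu} on $\M^\sigma$, we get
\[
-\mathcal T=n\sum_i(-1)^i\log|H^i(\M^\sigma,L\otimes\chi)|.
\]
The logarithms of the primes are linearly independent over $\Q$. So we may compare with Proposition \ref{bridge} and keep only the primes not dividing $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} and end of the proof of Theorem \ref{D}]
All generators of $\Sigma$ have the same fixed locus. For odd $n$, Theorem \ref{B} therefore gives
\[
-\mathcal T=n[N:\Q]\,|t_{a,b}|\,V+O(V^{1-\eta}\beta^\eta).
\]
Together with Proposition \ref{bridge} and the bound $\beta\ll V$, this proves the formula for $\Lef(\M,\loc)$. Since $|\Lef(\M,\loc)|\le\log|H^*(\M,\loc)|$, we obtain
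\[
V\ll\log|H^*(\M,\loc)|+V(\beta/V)^\eta.
\]
The last term can be absorbed into the left side once $V/\beta$ is large. This proves Theorem \ref{C}. The same argument, with \S\ref{anydegree} in place of Theorem \ref{B}, gives the lower bound in Theorem \ref{D}.
\end{proof}

\end{document}
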